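\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Transport in an open $XX$ spin chain of any length:\\
global and local approach {\sl vs} exact dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The currents through a spin chain whose ends touch two Bosonic heat baths are usually computed from a master equation, derived in either the \textit{global} or the \textit{local} approach. We compare both with the exact Hamiltonian evolution of an $XX$ chain of $N$ spins and its baths. We prove that the exact long-time spin and heat currents equal the global ones multiplied by an explicit transmission factor supplied by the local approach, with a relative error $O(\lambda^2)$ in the chain-bath coupling $\lambda$. The estimate is uniform in $N$ and in the inter-spin coupling $g$, down to $g\to0$. It follows that transport is ballistic at fixed small $\lambda$, that the global currents are accurate precisely when $g\gg\lambda^2$, and that the local ones are accurate when $g$ is small compared with the magnetic field. The two approaches thus coexist in a window that does not shrink with $N$. We also determine the magnetization profile up to $O(\lambda^{4/3})$, uniformly in $N$, and identify the exact quantity described by the sink and source terms of the global approach.
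\end{abstract}

\section{Introduction}

How magnetization and heat cross a quantum wire held between two reservoirs is a basic question of non-equilibrium physics, and spin chains with their end sites attached to thermal baths are the simplest setting in which to ask it. Even there, the joint evolution of chain and baths can seldom be solved. One therefore takes the chain-bath coupling $\lambda$ to be small and works with a Markovian master equation for the chain~\cite{Davies}.

Two such equations are in common use. The \textit{global} one is built on the eigenstates of the interacting chain. The \textit{local} one ignores the inter-spin coupling $g$ while the baths are being eliminated, so that only the end spins are damped. Their merits have been compared many times~\cite{Wichterich,Levy,Tupkary}, often in quadratic models whose exact dynamics is available~\cite{Purkayastha,Hofer}. Non-secular equations~\cite{Prosen,Trushechkin} and mixtures of the two solutions~\cite{Farina} offer ways of bridging them.

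For an $XX$ chain of three sites, Benatti, Floreanini and Memarzadeh~\cite{BFM1} found a sharp disagreement. In the global steady state no current crosses the bonds, while sinks and sources appear at the middle site. These survive as $g\to0$, so that the local predictions are not recovered. Those authors suggested that each approach has its own range of couplings, possibly with an overlap, and left the determination of the ranges open. Stationary states of both equations are known for longer chains~\cite{BFM2,Bernard,Karevski,Znidaric}, and in a harmonic chain similar sinks and sources have been traced to the secular approximation~\cite{Babakan}. For spins, however, there is no exact solution to compare with. The chain consists of Jordan-Wigner Fermions, the baths consist of Bosons, and the total system is interacting.

The available rigorous comparisons with the exact dynamics do not cover long chains driven at their ends. Resonance theory and cluster expansions~\cite{MMS,DRK,Merkli}, as well as the recent time-uniform bounds for non-secular equations~\cite{IM2,Pei}, concern a fixed finite system. The residual of the Redfield equation is $O(\lambda^4)$ whatever the system~\cite{ML,NR1}, but the resulting steady-state bounds involve the inverse of the generator~\cite{NR2}. Here the slowest relaxation rate is of order $\lambda^2/N^3$ or less, and it vanishes with $g$. The thermodynamic-limit bounds of~\cite{IM1} assume dissipation in the bulk.

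The purpose of this paper is to determine the exact stationary transport with errors independent of both $N$ and $g$. For baths at different temperatures we prove that
\begin{equation}
J=\theta_N\,J^{\rm glob}\,\big(1+O(\lambda^2)\big)\ .
\label{intro}
\end{equation}
Here $J$ is the long-time average of the exact spin or heat current, $J^{\rm glob}$ is its global value, and $\theta_N\in(0,1)$ is an explicit function of $g/\lambda^2$ that comes from the local approach. The error is a relative one, even when $g\to0$ and the current is arbitrarily small. Formula~\eqref{intro} gives the ranges of validity asked for in~\cite{BFM1}, for every length. It also shows that the Hamiltonian model conducts ballistically at fixed $\lambda$, which to our knowledge had not been proved.

Section~\ref{sec:model} introduces the model and the exact equation for its two-point function. Sections~\ref{sec:global} and~\ref{sec:local} collect the global and local predictions. The exact currents and two-point function are obtained in Section~\ref{sec:exact} and discussed in Section~\ref{sec:discussion}. The Appendices contain the proofs of the estimates used along the way.

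\section{Open $XX$ spin chain}
\label{sec:model}

We take the model of~\cite{BFM1} with $N\geq2$ sites:
\begin{align}
H_S&=g\sum_{k=1}^{N-1}\Big(\sigma_x^{(k)}\sigma_x^{(k+1)}+\sigma_y^{(k)}\sigma_y^{(k+1)}\Big)+\Delta\sum_{k=1}^N\sigma_z^{(k)}\ ,\\
H&=H_S+H_B+\lambda\sum_{\alpha=L,R}\Big(\sigma_+^{(\alpha)}B_\alpha+\sigma_-^{(\alpha)}B_\alpha^\dag\Big)\ ,\qquad
B_\alpha=\int_0^\infty\dd\nu\,h_\alpha(\nu)\,b_\alpha(\nu)\ .
\end{align}
The labels $L$ and $R$ refer to the sites $1$ and $N$, and $H_B$ assigns the energy $\nu$ to the independent Bosonic modes $b_\alpha(\nu)$. At $t=0$ the chain is in an arbitrary state, uncorrelated with the baths. These are thermal, with occupation numbers $n_\alpha(\nu)=(\e^{\nu/T_\alpha}-1)^{-1}$. We set $\hbar=k_B=1$ and fix a unit of energy, so that $g$ and $\lambda^2$ can be compared. The baths enter through
\begin{equation}
G^+_\alpha(t)=\int_0^\infty\dd\nu\,h_\alpha^2\,(1+n_\alpha)\,\e^{i\nu t}\ ,\qquad
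G^-_\alpha(t)=\int_0^\infty\dd\nu\,h_\alpha^2\,n_\alpha\,\e^{i\nu t}\ .
\end{equation}
We put $\cG(t)=4\sum_{\alpha,\pm}|G^\pm_\alpha(t)|$ and $\cT(t)=\int_t^\infty\dd s\,\cG(s)$, and make two assumptions.
\begin{itemize}
\item[(i)] The $h_\alpha$ are real and continuous, $h_\alpha^2(1+n_\alpha)$ is integrable, and $\int_0^\infty\dd t\,(1+t^2)\,\cG(t)<\infty$.
\item[(ii)] $0<g\leq g_0<\Delta/2$, and the $h_\alpha$ do not vanish on the band $I=[2\Delta-4g_0,\,2\Delta+4g_0]$.
\end{itemize}
An example is $h_\alpha^2\propto\nu^s\e^{-\nu/\nu_c}$ with $s>3$. Throughout, constants $c$ and symbols $O(\cdot)$ depend only on $\Delta$, $g_0$, $T_\alpha$ and $h_\alpha$, and so does the threshold $\lambda_0$ below which $\lambda>0$ is taken. None of them depends on $N$, $g$, $\lambda$ or the initial state.

Damping rates $\gamma_\alpha$ and Lamb shifts $\delta_\alpha$ are defined by
\begin{equation}
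Z^\pm_\alpha(\omega)=\lambda^2\int_0^\infty\dd t\,G^\pm_\alpha(t)\,\e^{-i\omega t}\ ,\qquad
Z_\alpha=Z_\alpha^++Z_\alpha^-=\frac{\gamma_\alpha}{2}-i\delta_\alpha\ .
\end{equation}
On $I$ one has $\gamma_\alpha=2\pi\lambda^2h_\alpha^2(1+2n_\alpha)\geq c\lambda^2$ and $2\re Z_\alpha^-=\gamma_\alpha f_\alpha$, with $f_\alpha=n_\alpha/(1+2n_\alpha)$. By (i), the $Z^\pm_\alpha$ are twice continuously differentiable, and they and their first two derivatives are $O(\lambda^2)$.

In terms of the Fermions $a_k=\prod_{m<k}(-\sigma_z^{(m)})\,\sigma_-^{(k)}$, the chain Hamiltonian is $H_S=\sum_{k,m}\Omega_{km}a_k^\dag a_m-N\Delta$, with
\begin{equation}
\Omega=\omega_0+\kappa\,(S+S^\dag)\ ,\qquad\omega_0=2\Delta\ ,\qquad\kappa=2g\ .
\end{equation}
Here $S$ is the shift on the standard basis of $\mathbb{C}^N$: $Se_k=e_{k+1}$ and $Se_N=0$. The spectrum of $\Omega$ lies in $I$. We write $e_L=e_1$, $e_R=e_N$ and $P_\alpha=|e_\alpha\rangle\langle e_\alpha|$. For $\psi\in\mathbb{C}^N$ let
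\begin{equation}
A_L(\psi)=\sum_k\overline{\psi_k}\,a_k\ ,\qquad A_R(\psi)=\Pi\,A_L(\psi)\ ,\qquad\Pi=\prod_{k=1}^N(-\sigma_z^{(k)})\ .
\end{equation}
Then $\sigma_-^{(\alpha)}=A_\alpha(e_\alpha)$ and $\|A_\alpha(\psi)\|=\|\psi\|$.

Let $\langle\cdot\rangle_t$ denote expectations under the exact evolution. The matrix $C_{km}(t)=\langle a_m^\dag a_k\rangle_t$ satisfies $0\leq C(t)\leq1$. Since $\Pi$ commutes with Fermion bilinears, the Heisenberg equation gives
\begin{equation}
\dot C=-i[\Omega,C]+\cB[u]\ ,\qquad
\cB[u]=\sum_{\alpha}\Big(|u_\alpha\rangle\langle e_\alpha|+|e_\alpha\rangle\langle u_\alpha|\Big)\ ,
\label{motion}
\end{equation}
where the vectors $u_\alpha(t)$ are defined by $\langle\psi,u_\alpha(t)\rangle=i\lambda\langle A_\alpha(\psi)B_\alpha^\dag\rangle_t$. They are bounded in time (Appendix~\ref{app:a}).

From now on, $(C,u_L,u_R)$ denotes \textit{any limit point}, as $T\to\infty$, of the averages of these quantities over $[0,T]$. Since $C(t)$ is bounded, one has exactly
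\begin{equation}
i[\Omega,C]=\cB[u]\ .
\label{stat}
\end{equation}
The rates at which the left bath supplies the chain with excitations and with energy are
\begin{equation}
J_\varphi=2\re\langle\varphi(\Omega)e_L,u_L\rangle\ ,
\label{current}
\end{equation}
with $\varphi(\omega)=1$ and $\varphi(\omega)=\omega$, respectively. We only consider these two choices. The spin current $J_1$ is half the flow of $\sigma_z$, and $J_\omega$ is the heat current. The diagonal entries of~\eqref{stat} show that the same spin current crosses every bond:
\begin{equation}
J_1=-2\kappa\,\im C_{k+1,k}\ ,\qquad1\leq k<N\ .
\label{bond}
\end{equation}

Equation~\eqref{stat} is not closed. However, Appendix~\ref{app:a} shows that
\begin{equation}
u_\alpha=\big(Z^-_\alpha(\Omega)-C\,Z_\alpha(\Omega)\big)e_\alpha+O(\lambda^4)
\label{BM}
\end{equation}
in the Euclidean norm of $\mathbb{C}^N$. This is a Born-Markov estimate of the kind established in~\cite{ML,NR1}. What matters here is that its remainder enters~\eqref{stat} only through $\cB$, that is, at the ends of the chain.

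Such remainders can be controlled without any information on the relaxation time. Suppose that a Hermitian matrix $D$ satisfies $i[\Omega,D]=\cB[v]$ with $v_\alpha=\varepsilon_\alpha-DZ_\alpha(\Omega)e_\alpha$, where $\|\varepsilon_\alpha\|\leq\varepsilon$. In Appendix~\ref{app:b} we prove that then
\begin{equation}
\|De_\alpha\|\leq c\,\varepsilon/\lambda^2\ ,\qquad\|v_\alpha\|\leq c\,\varepsilon\ .
\label{stab}
\end{equation}
The same holds with the numbers $z_\alpha=Z_\alpha(\omega_0)$ in place of the matrices $Z_\alpha(\Omega)$.

\section{Global approach}
\label{sec:global}

We recall the global steady state from~\cite{BFM2}. The normal modes have energies $\omega_\ell=\omega_0+4g\cos\frac{\pi\ell}{N+1}$ and amplitudes $s_{k\ell}=\sqrt{\frac2{N+1}}\sin\frac{\pi k\ell}{N+1}$. They are populated independently, so that
\begin{equation}
C^{\rm glob}=\bar f(\Omega)\ ,\qquad\bar f=\frac{\gamma_Lf_L+\gamma_Rf_R}{\gamma_L+\gamma_R}\ .
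\end{equation}
The left bath feeds mode $\ell$ at the rate $s_{1\ell}^2\,j(\omega_\ell)$, where
\begin{equation}
j=\gamma_L(f_L-\bar f)=-\gamma_R(f_R-\bar f)
=\frac{2\pi\lambda^2h_L^2h_R^2\,(n_L-n_R)}{h_L^2(1+2n_L)+h_R^2(1+2n_R)}\ .
\end{equation}
The global currents are therefore
\begin{equation}
J^{\rm glob}_\varphi=\sum_{\ell=1}^Ns_{1\ell}^2\,j(\omega_\ell)\,\varphi(\omega_\ell)=\langle e_L,(j\varphi)(\Omega)e_L\rangle\ .
\label{Jglob}
\end{equation}
Writing $j_0=j(\omega_0)$ and $\bar f_0=\bar f(\omega_0)$, they equal $j_0\varphi(\omega_0)+O(\lambda^2g)$, and so do not vanish with $g$.

As $C^{\rm glob}$ is real, it carries no current on the bonds. Instead, the left bath acts at site $k$ as a source of strength
\begin{equation}
Q_k=\sum_\ell s_{k\ell}^2\,s_{1\ell}^2\,j(\omega_\ell)\ ,\qquad\sum_kQ_k=J_1^{\rm glob}\ ,
\label{sources}
\end{equation}
and the right bath acts as an equal sink. For $N=3$, $2Q_2$ is the source term found in~\cite{BFM1}.

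\section{Local approach}
\label{sec:local}

In this section all bath functions are evaluated at $\omega_0$. With $\mathcal{D}_X[\rho]=X\rho X^\dag-\frac12\{X^\dag X,\rho\}$, the local master equation is
\begin{equation}
\partial_t\rho=-i\Big[H_S+\sum_\alpha\delta_\alpha\,\sigma_+^{(\alpha)}\sigma_-^{(\alpha)},\rho\Big]
+\sum_\alpha\gamma_\alpha\Big(f_\alpha\mathcal{D}_{\sigma_+^{(\alpha)}}[\rho]+(1-f_\alpha)\mathcal{D}_{\sigma_-^{(\alpha)}}[\rho]\Big)\ .
\end{equation}
The Lamb shifts must be kept. They act on the end spins alone, so that in general they cannot be absorbed into $\Delta$, and they are of the same order as the rates. Setting $z^\pm_\alpha=Z^\pm_\alpha(\omega_0)$, the stationary two-point function obeys $0\leq C^{\rm loc}\leq1$ and
\begin{equation}
i[\Omega,C^{\rm loc}]=\cB\big[(z^-_\alpha-z_\alpha C^{\rm loc})e_\alpha\big]\ .
\label{loc}
\end{equation}
The solution is unique: by~\eqref{stab}, the difference of two solutions commutes with $\Omega$ and annihilates its cyclic vector $e_1$.

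\subsection{Spin transport properties}

The local spin current $J_1^{\rm loc}=\gamma_L(f_L-C^{\rm loc}_{11})$ is computed in Appendix~\ref{app:c}. Introduce the averages
\begin{equation}
\bar\delta=\frac{\gamma_R\delta_L+\gamma_L\delta_R}{\gamma_L+\gamma_R}\ ,\qquad
\Lambda=\frac{\gamma_R|z_L|^2+\gamma_L|z_R|^2}{\gamma_L+\gamma_R}\ .
\end{equation}
Then
\begin{equation}
J_1^{\rm loc}=\theta_N\,j_0\ ,\qquad\text{where}\quad\theta_1=1\ ,\quad
\frac1{\theta_N}=1+\frac{\Lambda-\bar\delta^{\,2}\,\theta_{N-1}}{4g^2}\ .
\label{theta}
\end{equation}
Without Lamb shifts this reduces to the known length-independent current~\cite{Karevski,Znidaric}. By convexity $\Lambda\geq\gamma_L\gamma_R/4+\bar\delta^{\,2}$, and induction gives, for $N\geq2$,
\begin{equation}
1+\frac{\gamma_L\gamma_R}{16g^2}\leq\frac1{\theta_N}\leq1+\frac{\Lambda}{4g^2}\ .
\label{thetabounds}
\end{equation}
Thus, up to constant factors, $\theta_N$ equals $\min(1,g^2/\lambda^4)$ and $1-\theta_N$ equals $\min(1,\lambda^4/g^2)$.

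\subsection{Steady state}

We shall need to know how far $C^{\rm loc}$ is from a multiple of the identity. Define the functions
\begin{equation}
W_\alpha=Z^-_\alpha-\bar f\,Z_\alpha\ ,\qquad2\re W_L=-2\re W_R=j\ .
\end{equation}
For $E=C^{\rm loc}-\bar f_0$, equation~\eqref{loc} becomes
\begin{equation}
i[\Omega,E]=\cB\big[W_\alpha(\omega_0)e_\alpha-z_\alpha Ee_\alpha\big]=j_0(P_L-P_R)-\cB[z_\alpha Ee_\alpha]\ .
\label{Eeq}
\end{equation}
The Hermitian matrix $Y_0=(S-S^\dag)/(2i\kappa)$ satisfies
\begin{equation}
i[\Omega,Y_0]=P_L-P_R\ ,\qquad\|Y_0\|\leq1/\kappa\ .
\label{Y0}
\end{equation}
Hence~\eqref{stab} applies to $D=E-j_0Y_0$, with $\varepsilon_\alpha=-z_\alpha j_0Y_0e_\alpha=O(\lambda^4/g)$. Together with~\eqref{Eeq} and $\|E\|\leq1$, it yields
\begin{equation}
\|Ee_\alpha\|=O(\lambda^2/g)\ ,\qquad\|[\Omega,E]\|_2=O(\lambda^2)\ ,
\label{Ebounds}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

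\section{Exact dynamics}
\label{sec:exact}

We can now state the main result.

\medskip
\noindent\textit{Under assumptions (i) and (ii) there exist $\lambda_0,c>0$, depending only on $\Delta$, $g_0$, $T_\alpha$ and $h_\alpha$, with the following property. For all $N\geq2$, $0<g\leq g_0$ and $0<\lambda\leq\lambda_0$, and every initial state of the chain, each limit point of the exact time averages satisfies}
\begin{align}
\big|J_\varphi-\theta_N\,J_\varphi^{\rm glob}\big|&\leq c\,\lambda^4\,\theta_N\ ,\qquad\varphi=1,\ \omega\ ,
\label{main1}\\
\max_{k,m}\big|\big(C-C^{\rm loc}-C^{\rm glob}+\bar f_0\big)_{km}\big|&\leq c\,\min\big(\lambda^2\sqrt N,\ \lambda^{4/3}\big)\ .
\label{main2}
\end{align}

For $T_L\neq T_R$ the function $j$ has a constant sign on $I$ and $|j|\geq c\lambda^2$, so that~\eqref{main1} implies~\eqref{intro}.

\subsection{Spin transport properties}

\paragraph{The range $g\geq\lambda^2$.}
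We construct an approximate solution of~\eqref{stat} and~\eqref{BM} by adding the two steady states and subtracting their common limit $\bar f_0$. A small correction $Y$ is needed, which must satisfy
\begin{equation}
i[\Omega,Y]=\cB\big[(W_\alpha(\Omega)-W_\alpha(\omega_0))e_\alpha\big]
=\tfrac12\{j(\Omega)-j_0,\,P_L-P_R\}+i\sum_\alpha[\chi_\alpha(\Omega),P_\alpha]\ ,
\label{Yeq}
\end{equation}
where $\chi_\alpha=\im W_\alpha$. By~\eqref{Y0}, a Hermitian solution is $Y=\frac12\{j(\Omega)-j_0,Y_0\}+Y'$. In the eigenbasis of $\Omega$, the matrix $Y'$ has zero diagonal and
\begin{equation}
Y'_{\ell\ell'}=\sum_\alpha\frac{\chi_\alpha(\omega_\ell)-\chi_\alpha(\omega_{\ell'})}{\omega_\ell-\omega_{\ell'}}\,(P_\alpha)_{\ell\ell'}\ ,\qquad\ell\neq\ell'\ .
\end{equation}
The difference quotients are $O(\lambda^2)$ and $\|P_\alpha\|_2=1$. Moreover $\|j(\Omega)-j_0\|=O(\lambda^2g)$, which compensates the factor $1/\kappa$ in $Y_0$. Therefore $\|Y\|=O(\lambda^2)$.

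We now write the exact two-point function as
\begin{equation}
C=\bar f(\Omega)+E+Y+D
\label{split1}
\end{equation}
and insert it into~\eqref{BM}. The term $YZ_\alpha(\Omega)e_\alpha$ is $O(\lambda^4)$. By~\eqref{Ebounds} and the commutator bound~\eqref{lip} of Appendix~\ref{app:b}, so is
\begin{equation}
EZ_\alpha(\Omega)e_\alpha-z_\alpha Ee_\alpha=\big(Z_\alpha(\Omega)-z_\alpha\big)Ee_\alpha+[E,Z_\alpha(\Omega)]e_\alpha\ .
\end{equation}
It follows that
\begin{equation}
u_\alpha=W_\alpha(\Omega)e_\alpha-z_\alpha Ee_\alpha+v_\alpha\ ,\qquad v_\alpha=-DZ_\alpha(\Omega)e_\alpha+O(\lambda^4)\ .
\label{usplit}
\end{equation}
Subtracting~\eqref{Eeq} and~\eqref{Yeq} from~\eqref{stat} leaves $i[\Omega,D]=\cB[v]$. Hence~\eqref{stab} gives
\begin{equation}
\|De_\alpha\|=O(\lambda^2)\ ,\qquad\|v_\alpha\|=O(\lambda^4)\ .
\label{D1}
\end{equation}

Next we insert~\eqref{usplit} into~\eqref{current}. The first term gives $J_\varphi^{\rm glob}$. In the second, replacing $\varphi(\Omega)$ by $\varphi(\omega_0)$ costs $O(g\cdot\lambda^2\cdot\lambda^2/g)=O(\lambda^4)$. Since $\gamma_L(\omega_0)E_{11}=j_0-J_1^{\rm loc}$, we obtain
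\begin{align}
J_\varphi&=J_\varphi^{\rm glob}-(1-\theta_N)\,j_0\,\varphi(\omega_0)+O(\lambda^4)\nonumber\\
&=\theta_NJ_\varphi^{\rm glob}+(1-\theta_N)\big(J_\varphi^{\rm glob}-j_0\,\varphi(\omega_0)\big)+O(\lambda^4)\ .
\end{align}
The middle term in the last line is also $O(\lambda^4)$, because $1-\theta_N=O(\lambda^2/g)$ and the other factor is $O(\lambda^2g)$. As $\theta_N\geq c$ in this range, \eqref{main1} follows.

\paragraph{The range $g\leq\lambda^2$.}
Here $\theta_N$ is of order $g^2/\lambda^4$, and the error must be reduced to $O(g^2)$. The estimate~\eqref{BM} is too crude for this. Put
\begin{equation}
\varepsilon_\alpha=u_\alpha-(z^-_\alpha-z_\alpha C)e_\alpha\ ,
\end{equation}
which is $O(\lambda^4)$ by~\eqref{BM}. In Appendix~\ref{app:d} we prove that the components orthogonal to $e_\alpha$ obey the finer bounds
\begin{equation}
\|(1-P_\alpha)\,\varepsilon_\alpha\|=O(\lambda^2g)\ ,\qquad\|(1-P_\alpha)\,u_\alpha\|=O(g)\ .
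\label{fine}
\end{equation}
The reason is that these components involve coherences between an end spin and the rest of the chain. The bond creates them at a rate of order $g$, and the bath erases them at a rate of order $\lambda^2$.

The component of $\varepsilon_\alpha$ along $e_\alpha$ is compensated by a change of the end populations. We write
\begin{equation}
C=C^{\rm loc}+\sum_\alpha d_\alpha P_\alpha+D\ ,\qquad
d_\alpha=\frac{2\re\langle e_\alpha,\varepsilon_\alpha\rangle}{\gamma_\alpha(\omega_0)}=O(\lambda^2)\ ,
\label{split2}
\end{equation}
so that $\cB[P_\alpha\varepsilon_\alpha-z_\alpha d_\alpha e_\alpha]=0$. Subtracting~\eqref{loc} from~\eqref{stat} then gives $i[\Omega,D]=\cB[v]$ with
\begin{equation}
v_\alpha=-z_\alpha De_\alpha+(1-P_\alpha)\varepsilon_\alpha-id_\alpha(\Omega-\omega_0)e_\alpha\ .
\end{equation}
The last two terms are $O(\lambda^2g)$, whence by~\eqref{stab}
\begin{equation}
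\|De_\alpha\|=O(g)\ ,\qquad\|v_\alpha\|=O(\lambda^2g)\ .
\label{D2}
\end{equation}
The relation~\eqref{bond} holds in the local approach too. Therefore $J_1-J_1^{\rm loc}=-2\kappa\,\im D_{21}=O(g^2)$. Moreover, $J_\omega-\omega_0J_1=2\kappa\,\re\langle e_2,u_L\rangle=O(g^2)$ by~\eqref{fine}. In both cases
\begin{equation}
J_\varphi=\theta_N\,j_0\,\varphi(\omega_0)+O(\lambda^4\theta_N)\ .
\end{equation}
Since $J_\varphi^{\rm glob}=j_0\varphi(\omega_0)+O(\lambda^4)$ in this range, the proof of~\eqref{main1} is complete.

\subsection{Steady state}

So far $D$ has been estimated only at the ends of the chain. The stationarity condition carries this information into the bulk. Let $D$ be Hermitian, with $\|D\|=O(1)$ and $i[\Omega,D]=\cB[v]$. We show in Appendix~\ref{app:e} that
\begin{equation}
\|De_\alpha\|\leq\varepsilon\ \ \text{and}\ \ \|v_\alpha\|\leq\kappa\,\varepsilon
\quad\Longrightarrow\quad
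\max_{k,m}|D_{km}|\leq c\,\min\big(\varepsilon\sqrt N,\ \varepsilon^{2/3}\big)\ .
\label{prop}
\end{equation}
By~\eqref{D1} and~\eqref{D2}, the hypotheses hold with $\varepsilon=O(\lambda^2)$ in both ranges. It remains to compare $D$ with the matrix in~\eqref{main2}. For $g\geq\lambda^2$ they differ by $Y$, according to~\eqref{split1}. For $g\leq\lambda^2$ they differ by $\sum_\alpha d_\alpha P_\alpha-\bar f(\Omega)+\bar f_0$, according to~\eqref{split2}. Both differences are $O(\lambda^2)$ in norm, which proves~\eqref{main2}. In particular, the magnetization profile $\langle\sigma_z^{(k)}\rangle=2C_{kk}-1$ is determined up to $O(\lambda^{4/3})$ at every site of every chain.

\section{Discussion}
\label{sec:discussion}

We have obtained the long-time currents of the Hamiltonian model with a relative error that depends neither on the length of the chain nor on the inter-spin coupling. To discuss the consequences, let $T_L>T_R$. By~\eqref{main1} and~\eqref{thetabounds}, both currents are positive and lie between two constant multiples of $\min(\lambda^2,g^2/\lambda^2)$, for all $N$. Transport is thus ballistic, with $N\to\infty$ taken after the long-time limit and at fixed $\lambda$.

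The ranges of validity of the two approaches follow from the ratios
\begin{equation}
\frac{J_1}{J_1^{\rm glob}}=\theta_N\big(1+O(\lambda^2)\big)\ ,\qquad
\frac{J_1}{J_1^{\rm loc}}=1+2g^2\,\frac{j''(\omega_0)}{j_0}+o(g^2)+O(\lambda^2)\ .
\end{equation}
The second comes from expanding~\eqref{Jglob}, using that $\Omega-\omega_0$ has first moment $0$ and second moment $4g^2$ in the vector $e_L$. The term $o(g^2)$ is uniform in $N$ and $\lambda$. The same relations hold for the heat current, with $\omega j(\omega)$ in place of $j(\omega)$ and $\omega_0J_1^{\rm loc}$ as its local value.

As $\lambda\to0$, the global currents are therefore asymptotically exact if and only if $g/\lambda^2\to\infty$. The local ones are asymptotically exact whenever $g\to0$, however fast, and their error of order $g^2$ is really present unless the corresponding second derivative vanishes. Both approaches are valid in the window
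\begin{equation}
\lambda^2\ll g\ll1\ ,
\end{equation}
which confirms the coexistence suggested in~\cite{BFM1}. The window is independent of $N$, although the spacing of the mode energies goes to zero. Using the local approach for $g\leq\lambda$ and the global one for $g\geq\lambda$ always gives a relative error $O(\lambda^2)$.

The two-point function behaves similarly. By~\eqref{main2}, the error of each entry of $C^{\rm loc}$ is $O(g+\lambda^{4/3})$. Applying~\eqref{prop} to $E$ shows that the error of each entry of $C^{\rm glob}$ is $O((\lambda^2/g)^{2/3}+\lambda^{4/3})$.

As for sinks and sources, the exact continuity equation contains none at the inner sites, and every bond carries the non-zero current~\eqref{bond}. Combining~\eqref{sources} and~\eqref{main1}, this current is $\theta_N\sum_kQ_k\,(1+O(\lambda^2))$. For $g\gg\lambda^2$ the global sources thus add up to the correct flow. In the exact dynamics it is carried by small coherences between the modes, which the global steady state lacks; this agrees with the observations of~\cite{Wichterich,Tupkary,Babakan}. The discontinuity at $g=0$ is resolved by the factor $\theta_N$, which falls smoothly to zero on the scale $g\sim\lambda^2$.

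Some questions remain open. Our results concern time averages of currents and two-point functions, and we have not proved that the full state converges. Assumption (i) excludes Ohmic baths. The error in~\eqref{main1} is not shown to be proportional to $T_L-T_R$, so linear response is not covered. Finally, we do not know whether the exponent $4/3$ in~\eqref{main2} can be raised to $2$.

\appendix

\section{}
\label{app:a}

Here we derive~\eqref{BM} by Gaussian interpolation. This is a standard device of cluster expansions~\cite{BK}, and the dependence of an open dynamics on the bath correlations was studied in~\cite{Mascherpa}. The thermal baths are understood in the Araki-Woods representation~\cite{AW}, where the evolution is unitary and is given by its Dyson series.

Consider a system with unitary dynamics, coupled to the baths through the $\sigma_\pm^{(\alpha)}$, and the closed time contour that runs from $0$ to $t$ and back. A \textit{history} is specified by two data. The first is a finite set of system operators of norm at most one, called \textit{insertions}, placed at points of the contour. The second is a piecewise constant function $\xi(s)$, $0\leq s\leq t$, with values in the unit ball of some $\mathbb{R}^d$. It prescribes that $B_\alpha$ be replaced at time $s$ by $\sum_r\xi_r(s)B_{\alpha,r}$, where the $B_{\alpha,r}$ belong to independent copies of the bath. The physical dynamics has $\xi=1$, while $\xi=0$ switches the baths off.

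The \textit{value} $F$ of a history is the initial expectation of the contour-ordered product of its propagators and insertions. These are contractions, so that $|F|\leq1$. Wick's theorem gives
\begin{equation}
F=\sum_{n\geq0}\frac{(-\lambda^2)^n}{n!}\sum_{\alpha_1,\dots,\alpha_n}\oint\prod_{i=1}^n\dd\zeta_i\,\dd\zeta_i'\ \Xi(\zeta_i,\zeta_i')\,G_{\alpha_i}(\zeta_i,\zeta_i')\,
\Big\langle{\sf T}\,\mathcal{A}\prod_{i=1}^n\sigma_+^{(\alpha_i)}(\zeta_i)\,\sigma_-^{(\alpha_i)}(\zeta_i')\Big\rangle_0\ .
\label{dyson}
\end{equation}
Here ${\sf T}$ is the contour ordering, $\mathcal{A}$ stands for the insertions, and $\langle\cdot\rangle_0$ refers to the uncoupled system. The \textit{kernel} is $\Xi(s,s')=\xi(s)\cdot\xi(s')$. The function $G_\alpha$ is the contour-ordered correlation of $B_\alpha$ and $B_\alpha^\dag$, whose modulus is one of the $|G^\pm_\alpha(s-s')|$. Since the latter are bounded, the series converges absolutely.

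If $\Xi_0$ and $\Xi_1$ are kernels, so is $\Xi_\tau=(1-\tau)\Xi_0+\tau\Xi_1$ for $0\leq\tau\leq1$, being produced by $\sqrt{1-\tau}\,\xi_0\oplus\sqrt\tau\,\xi_1$. Differentiating~\eqref{dyson} in $\tau$ singles out one pair $\sigma_+^{(\alpha)}$, $\sigma_-^{(\alpha)}$. The rest of the series sums to the value $F'$ of the history with kernel $\Xi_\tau$ and this pair as additional insertions. If $|F'|\leq M(s,s')$ whenever the pair sits at the times $s,s'$, we conclude that
\begin{equation}
|F_1-F_0|\leq\lambda^2\int_0^t\!\!\int_0^t\dd s\,\dd s'\ \cG(s-s')\,\big|\Xi_1(s,s')-\Xi_0(s,s')\big|\,M(s,s')\ .
\label{interp}
\end{equation}
The factor $4$ in $\cG$ counts the choices of branches. One may always take $M=1$.

Now let $A$ be a system operator with $\|A\|\leq1$, and abbreviate $\sigma_+=\sigma_+^{(\alpha)}$. In the Dyson series of $\langle AB_\alpha^\dag\rangle_t$, the operator $B_\alpha^\dag$ is contracted with a $B_\alpha$ on one of the two branches. This gives the exact identity
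\begin{equation}
i\lambda\langle AB_\alpha^\dag\rangle_t=\lambda^2\int_0^t\dd s\,\Big(G^-_\alpha(s)\,\langle A(t)\,\sigma_+(t-s)\rangle-G^+_\alpha(s)\,\langle\sigma_+(t-s)\,A(t)\rangle\Big)\ ,
\label{exact}
\end{equation}
in which the time arguments refer to the full Heisenberg evolution. In particular, $\|u_\alpha(t)\|=O(\lambda^2)$.

Put $\sigma_+^{\,s}=\e^{-isH_S}\sigma_+\e^{isH_S}$. Both $\langle A(t)\sigma_+(t-s)\rangle$ and $\langle A\,\sigma_+^{\,s}\rangle_t$ are values of histories, and they coincide once the baths are switched off during $(t-s,t]$. By~\eqref{interp}, doing so changes each of them by at most $2\lambda^2s\,\cT(0)$. The same applies to the opposite ordering, and therefore
\begin{equation}
i\lambda\langle AB_\alpha^\dag\rangle_t=\lambda^2\int_0^\infty\dd s\,\Big(G^-_\alpha(s)\,\langle A\,\sigma_+^{\,s}\rangle_t-G^+_\alpha(s)\,\langle\sigma_+^{\,s}A\rangle_t\Big)+O\big(\lambda^4+\lambda^2\cT(t)\big)\ .
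\label{BMgen}
\end{equation}

For the chain we take $A=A_\alpha(\psi)$ with $\|\psi\|=1$, and note that $\sigma_+^{\,s}=A_\alpha(\e^{-is\Omega}e_\alpha)^\dag$. The factors $\Pi$ cancel in the products, which gives
\begin{equation}
\langle A\,\sigma_+^{\,s}\rangle_t=\langle\psi,(1-C(t))\,\e^{-is\Omega}e_\alpha\rangle\ ,\qquad
\langle\sigma_+^{\,s}A\rangle_t=\langle\psi,C(t)\,\e^{-is\Omega}e_\alpha\rangle\ .
\end{equation}
Averaging~\eqref{BMgen} over time and taking the supremum over $\psi$ yields~\eqref{BM}.

\section{}
\label{app:b}

This Appendix contains the proof of~\eqref{stab}. In the eigenbasis of $\Omega$, the entries of $[D,Z_\alpha(\Omega)]$ are $D_{\ell\ell'}(Z_\alpha(\omega_{\ell'})-Z_\alpha(\omega_\ell))$. Since $Z_\alpha'=O(\lambda^2)$, every matrix $D$ satisfies
\begin{equation}
\|[D,Z_\alpha(\Omega)]\|_2\leq c\,\lambda^2\,\|[\Omega,D]\|_2\ .
\label{lip}
\end{equation}
Let $d=\max_\alpha\|De_\alpha\|$ and $V=\max_\alpha\|v_\alpha\|$. The equation $i[\Omega,D]=\cB[v]$ implies $\|[\Omega,D]\|_2\leq4V$, so that
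\begin{equation}
v_\alpha=\varepsilon_\alpha-Z_\alpha(\Omega)De_\alpha+O(\lambda^2V)\ .
\label{vsplit}
\end{equation}
For small $\lambda$ this gives $V\leq c(\varepsilon+\lambda^2d)$. On the other hand, $\Tr(D[\Omega,D])=0$ implies $\sum_\alpha\re\langle De_\alpha,v_\alpha\rangle=0$. Inserting~\eqref{vsplit}, we find
\begin{equation}
\sum_\alpha\langle De_\alpha,\gamma_\alpha(\Omega)De_\alpha\rangle\leq c\,d\,(\varepsilon+\lambda^4d)\ .
\end{equation}
The left side is bounded below by a constant times $\lambda^2d^2$. For small $\lambda$ it follows that $d\leq c\varepsilon/\lambda^2$, and then that $V\leq c\varepsilon$. With $z_\alpha$ in place of $Z_\alpha(\Omega)$, the last term of~\eqref{vsplit} is absent and the proof is otherwise unchanged.

\section{}
\label{app:c}

To derive~\eqref{theta}, we evaluate all bath functions at $\omega_0$ and put $x=(f_L-C^{\rm loc})e_1$ and $y=(C^{\rm loc}-f_R)e_N$. Their components are counted from the respective ends, $x_m=\langle e_m,x\rangle$ and $y_m=\langle e_{N+1-m},y\rangle$, and $x_1$, $y_1$ are real. Equation~\eqref{loc} reads
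\begin{equation}
i[\Omega,C^{\rm loc}]=z_L|x\rangle\langle e_1|-z_R|y\rangle\langle e_N|+{\rm h.c.}
\label{xy}
\end{equation}
We multiply it by three kinds of matrices $M$ and take the trace, so that the left side becomes $-i\Tr([\Omega,M]C^{\rm loc})$.

First, let $M$ be the real polynomial in $\Omega$ of degree $m-1$ that maps $e_1$ to $e_m$. By reflection symmetry it maps $e_N$ to $e_{N+1-m}$. We get
\begin{equation}
\re(z_Lx_m)=\re(z_Ry_m)=:p_m\ ,\qquad1\leq m\leq N\ ,
\end{equation}
and in particular $J_1^{\rm loc}=2p_1$.

Second, let $M=\sum_{k=1}^m|e_k\rangle\langle e_{m+1-k}|$ with $m<N$. Then $Me_N=0$ and $[\Omega,M]=\kappa(|e_{m+1}\rangle\langle e_1|-|e_1\rangle\langle e_{m+1}|)$, which gives $\im x_{m+1}=p_m/\kappa$.

Third, let $M=S^m$ with $1\leq m\leq N$. Then $[\Omega,M]=\kappa(|e_m\rangle\langle e_1|-|e_N\rangle\langle e_{N+1-m}|)$. With $x_{N+1}=y_{N+1}=0$, this gives
\begin{equation}
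i\kappa\big(\overline{x_m}+y_m-(f_L-f_R)\,\delta_{m,1}\big)=\overline{z_Lx_{m+1}}-z_R\,y_{m+1}\ .
\label{third}
\end{equation}

The real part of~\eqref{third} shows that $\im y_m=\im x_m=:q_m$. By the second step, $q_m=p_{m-1}/\kappa$, where $p_0=0$. Since $z_L=\gamma_L/2-i\delta_L$, we have
\begin{equation}
\re x_m=\frac2{\gamma_L}\,(p_m-\delta_Lq_m)\ ,\qquad\im(z_Lx_m)=\frac2{\gamma_L}\,\big(|z_L|^2q_m-\delta_Lp_m\big)\ ,
\end{equation}
and likewise for $y_m$ with $R$ in place of $L$. The imaginary part of~\eqref{third} then becomes
\begin{equation}
\Big(1+\frac\Lambda{\kappa^2}\Big)p_m-\frac{\bar\delta}\kappa\,(p_{m-1}+p_{m+1})=\frac{j_0}2\,\delta_{m,1}\quad(m<N)\ ,\qquad
p_N=\frac{\bar\delta}\kappa\,p_{N-1}\ .
\end{equation}
Eliminating the unknowns from the last one downwards gives $p_m=\theta_{N+1-m}\,(\bar\delta/\kappa)\,p_{m-1}$ for $m\geq2$, and finally $2p_1=\theta_Nj_0$. This is~\eqref{theta}. The $p_m$ also determine $x$ and $y$, after which~\eqref{xy} yields $C^{\rm loc}$ column by column.

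\section{}
\label{app:d}

We now prove~\eqref{fine} for $g\leq\lambda^2$. We take $\alpha=L$ and write $\sigma_\pm=\sigma_\pm^{(1)}$; the other end is treated in the same way. Appendix~\ref{app:a} is applied with the chain and the right bath together playing the role of the system, so that kernels refer to the left bath only.

We also allow the first bond, an operator of norm $\kappa$, to be switched off. By Duhamel's formula on the two branches, doing so for a time $s$ changes the value of a history by at most $2\kappa s$. An insertion $A$ has \textit{charge} $q$ if $[\sigma_+\sigma_-,A]=qA$. A history is \textit{charged} if each insertion has a definite charge and their sum is not zero. Adding a pair $\sigma_+$, $\sigma_-$ preserves this property.

\subsection{A single spin}

Consider the first spin alone, coupled to an initially thermal left bath. Each term of~\eqref{dyson} contains equally many $\sigma_+$ and $\sigma_-$. Hence the reduced Heisenberg evolution maps $\sigma_+$ to a multiple $\varrho(t)\sigma_+$, with $\varrho(0)=1$. We insert~\eqref{BMgen}, with $A=\sigma_z$, into the equation $\partial_t\langle\sigma_+\rangle_t=i\omega_0\langle\sigma_+\rangle_t-i\lambda\langle\sigma_zB_L^\dag\rangle_t$. Choosing $\langle\sigma_+\rangle_0=1/2$, we find
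\begin{equation}
\dot\varrho=(i\omega_0-z_L)\,\varrho+O\big(\lambda^4+\lambda^2\cT(t)\big)\ .
\end{equation}
Since $\cT$ is integrable, $|\varrho(t)|\leq\e^{-\gamma_L(\omega_0)t/2}+O(\lambda^2)$. For small $\lambda$ we thus have $|\varrho(t_*)|\leq1/2$ at the time $t_*=2\ln4/\gamma_L(\omega_0)=O(\lambda^{-2})$.

\subsection{Charged histories}

Call a charged history on $[0,t]$ \textit{unperturbed up to} $s\leq t$ if it has no insertions before $s$, its kernel equals $1$ on $[0,s]^2$, and the first bond is on until $s$ and off afterwards. For $s\geq0$, let $K(s)$ be the supremum of $|F|$ over all charged histories unperturbed up to some time not earlier than $s$. For $s<0$ put $K(s)=1$. The function $K$ is non-increasing and bounded by $1$. We claim that its limit at infinity satisfies
\begin{equation}
K_\infty=O(g/\lambda^2)\ .
\label{K}
\end{equation}

Take a charged history unperturbed up to $s\geq t_*$, and set $s_0=s-t_*$. We first switch the bond off during $(s_0,s]$, at the cost $2\kappa t_*$. Next, we set the kernel to zero whenever its arguments lie in different members of the partition $[0,s_0]$, $(s_0,s]$, $(s,t]$. The result is again a kernel, obtained by placing $\xi$ in three orthogonal subspaces.

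The cost of the second step is estimated by~\eqref{interp}. The histories $F'$ occurring there are charged, and their kernels equal $1$ on $[0,s_0]^2$. There are two cases.
\begin{itemize}
\item The earlier of the two new insertions is at a time $s_0-r\leq s_0$. Switching the bond off during $(s_0-r,s_0]$ shows that $|F'|\leq K(s_0-r)+2\kappa r$. The later insertion lies beyond $s_0$, and the integral of $\cG$ over its position is at most $\cT(r)$.
\item The earlier insertion is at a time $s-r\in(s_0,s]$. Then $|F'|\leq K(s_0)\leq K(s_0-r)$. The later insertion lies beyond $s$, which again gives at most $\cT(r)$.
\end{itemize}
Counting both orders of the pair, the cost is at most $4\lambda^2\int_0^\infty\dd r\,\cT(r)\,[K(s_0-r)+2\kappa r]$.

After these two steps, the three intervals are served by independent baths. We average over the third one. Everything that happens from time $s$ on is then replaced by a single system operator of norm at most one. As the bond is off, \eqref{dyson} shows that this operator carries the total charge of the insertions. It therefore either vanishes or has the form $\sigma_\pm\otimes X$, where $X$ acts on the other spins and the right bath.

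During $(s_0,s]$ the first spin interacts only with the second bath, while $X$ evolves unitarily. Averaging over that bath multiplies $\sigma_\pm$ by $\varrho(t_*)$ or its conjugate. What remains is a charged history unperturbed up to $s_0$, so the modified value is at most $K(s_0)/2$ in modulus. All these bounds are non-increasing in $s$, and we conclude that
\begin{equation}
K(s)\leq2\kappa t_*+\tfrac12K(s-t_*)+4\lambda^2\int_0^\infty\dd r\,\cT(r)\,\big[K(s-t_*-r)+2\kappa r\big]\ .
\end{equation}
By (i), both $\cT(r)$ and $r\cT(r)$ are integrable. Letting $s\to\infty$ by dominated convergence gives $K_\infty\leq(\frac12+c\lambda^2)K_\infty+cg/\lambda^2$, which proves~\eqref{K} for small $\lambda$.

\subsection{Application to the chain}

If $\psi$ is a unit vector orthogonal to $e_\alpha$, then $A=A_\alpha(\psi)$ commutes with $\sigma_z^{(\alpha)}$ and has zero charge. The two-time functions in~\eqref{exact} are thus values of charged histories. Switching the bond off during $(t-s,t]$ shows that they are bounded by $K(t-s)+2\kappa s$. Hence
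\begin{equation}
\limsup_{t\to\infty}|\langle\psi,u_L(t)\rangle|\leq c\,\lambda^2(K_\infty+g)=O(g)\ ,
\end{equation}
which gives the second bound in~\eqref{fine}.

For the first bound we compare $\langle A(t)\sigma_+(t-s)\rangle$ with $\e^{-i\omega_0s}\langle A\,\sigma_+\rangle_t$. They coincide once the first bond and the left bath are both switched off during $(t-s,t]$, since the first spin then precesses freely. We switch off the bond first, and then use~\eqref{interp} for the bath. The later of the two new insertions lies in $(t-s,t]$. If they are a time $r$ apart, then $|F'|\leq K(t-s-r)+2\kappa r$, as above. Therefore
\begin{equation}
\big|\langle A(t)\sigma_+(t-s)\rangle-\e^{-i\omega_0s}\langle A\,\sigma_+\rangle_t\big|
\leq4\kappa s+4\lambda^2s\int_0^\infty\dd r\,\cG(r)\,\big[K(t-s-r)+2\kappa r\big]\ .
\end{equation}
The right side is $O(s)$ uniformly in $t$, and by~\eqref{K} its limit as $t\to\infty$ is $O(gs)$. The same holds for the opposite ordering. Inserting these estimates into~\eqref{exact} and using dominated convergence, we obtain
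\begin{equation}
\limsup_{t\to\infty}\Big|\langle\psi,u_L(t)\rangle-z^-_L\langle A\,\sigma_+\rangle_t+z^+_L\langle\sigma_+A\rangle_t\Big|=O(\lambda^2g)\ .
\end{equation}
The expression inside the modulus is $\langle\psi,u_L(t)-(z^-_L-z_LC(t))e_L\rangle$. Averaging over time completes the proof of~\eqref{fine}.

\section{}
\label{app:e}

Finally, we prove~\eqref{prop}, where we may assume $0<\varepsilon\leq1$. The proof uses the discrete wave equation obeyed by stationary correlations in the bulk, a structure familiar from the harmonic chain~\cite{RLL}.

Extend $D$ to the rows and columns $0$ and $N+1$, corners excluded, by setting $D_{k,0}=-i(v_L)_k/\kappa$ and $D_{k,N+1}=-i(v_R)_k/\kappa$ and imposing Hermiticity. The equation $i[\Omega,D]=\cB[v]$ then reads
\begin{equation}
D_{k-1,m}+D_{k+1,m}=D_{k,m-1}+D_{k,m+1}\ ,\qquad1\leq k,m\leq N\ .
\end{equation}
It says that $U=D_{k+1,m+1}-D_{k,m}$ depends only on $k+m$, and that $U'=D_{k+1,m}-D_{k,m+1}$ depends only on $k-m$. Each of them can therefore be evaluated at a point where $k$ or $m$ equals $0$ or $N$. There it involves only the rows and columns $0$, $1$, $N$ and $N+1$, whose Euclidean norms are $O(\varepsilon)$ by hypothesis. Hence both sequences $U$ and $U'$ have Euclidean norm $O(\varepsilon)$.

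Now $D_{k,m+2}-D_{k,m}=U(k+m)-U'(k-m-1)$. By the Cauchy-Schwarz inequality,
\begin{equation}
|D_{k,m+2r}-D_{k,m}|\leq c\,\varepsilon\sqrt r\ ,
\label{holder}
\end{equation}
and by Hermiticity the same holds for shifts of $k$. Starting from $m=0$ or $m=1$ gives $|D_{km}|\leq c\varepsilon\sqrt N$.

Let $n=\lceil\varepsilon^{-2/3}\rceil$. If $N<2n$, the last bound is already $O(\varepsilon^{2/3})$. Otherwise, choose two progressions in $\{1,\dots,N\}$ with step $2$ and $n$ terms, containing $k$ and $m$ respectively. The average of the corresponding $n^2$ entries of $D$ equals $1/n$ times a matrix element of $D$ between unit vectors, and so is $O(1/n)$. By~\eqref{holder}, it differs from $D_{km}$ by $O(\varepsilon\sqrt n)$. Both quantities are $O(\varepsilon^{2/3})$, which proves~\eqref{prop}.

\begin{thebibliography}{99}
\bibitem{Davies} E.~B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
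\bibitem{Wichterich} H. Wichterich, M.~J. Henrich, H.-P. Breuer, J. Gemmer and M. Michel, Phys. Rev. E \textbf{76}, 031115 (2007).
\bibitem{Levy} A. Levy and R. Kosloff, Europhys. Lett. \textbf{107}, 20004 (2014).
\bibitem{Tupkary} D. Tupkary, A. Dhar, M. Kulkarni and A. Purkayastha, Phys. Rev. A \textbf{105}, 032208 (2022).
\bibitem{Purkayastha} A. Purkayastha, A. Dhar and M. Kulkarni, Phys. Rev. A \textbf{93}, 062114 (2016).
\bibitem{Hofer} P.~P. Hofer \textit{et al.}, New J. Phys. \textbf{19}, 123037 (2017).
\bibitem{Prosen} T. Prosen and B. \v{Z}unkovi\v{c}, New J. Phys. \textbf{12}, 025016 (2010).
\bibitem{Trushechkin} A. Trushechkin, Phys. Rev. A \textbf{103}, 062226 (2021).
\bibitem{Farina} D. Farina, G. De Filippis, V. Cataudella, M. Polini and V. Giovannetti, Phys. Rev. A \textbf{102}, 052208 (2020).
\bibitem{BFM1} F. Benatti, R. Floreanini and L. Memarzadeh, \textit{Bath assisted transport in a three-site spin chain: global vs local approach}, arXiv:2004.10433.
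\bibitem{BFM2} F. Benatti, R. Floreanini and L. Memarzadeh, PRX Quantum \textbf{2}, 030344 (2021).
\bibitem{Bernard} P.-A. Bernard, I. Bussi\`ere, R. Floreanini and L. Vinet, arXiv:2408.04818.
\bibitem{Karevski} D. Karevski and T. Platini, Phys. Rev. Lett. \textbf{102}, 207207 (2009).
\bibitem{Znidaric} M. \v{Z}nidari\v{c}, J. Phys. A \textbf{43}, 415004 (2010).
\bibitem{Babakan} M. Babakan, F. Benatti and L. Memarzadeh, arXiv:2510.22595.
\bibitem{MMS} M. Merkli, M. M\"uck and I.~M. Sigal, Ann. Henri Poincar\'e \textbf{8}, 1539 (2007).
\bibitem{DRK} W. De Roeck and A. Kupiainen, Commun. Math. Phys. \textbf{305}, 797 (2011).
\bibitem{Merkli} M. Merkli, Ann. Phys. \textbf{412}, 167996 (2020).
\bibitem{IM2} T. Ikeuchi and T. Mori, arXiv:2604.21366.
\bibitem{Pei} J.-H. Pei and J.-F. Chen, arXiv:2611.24911.
\bibitem{ML} E. Mozgunov and D. Lidar, Quantum \textbf{4}, 227 (2020).
\bibitem{NR1} F. Nathan and M.~S. Rudner, Phys. Rev. B \textbf{102}, 115109 (2020).
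\bibitem{NR2} F. Nathan and M.~S. Rudner, arXiv:2206.02917.
\bibitem{IM1} T. Ikeuchi and T. Mori, arXiv:2503.14916.
\bibitem{BK} D.~C. Brydges and T. Kennedy, J. Stat. Phys. \textbf{48}, 19 (1987).
\bibitem{Mascherpa} F. Mascherpa, A. Smirne, S.~F. Huelga and M.~B. Plenio, Phys. Rev. Lett. \textbf{118}, 100401 (2017).
\bibitem{AW} H. Araki and E.~J. Woods, J. Math. Phys. \textbf{4}, 637 (1963).
\bibitem{RLL} Z. Rieder, J.~L. Lebowitz and E. Lieb, J. Math. Phys. \textbf{8}, 1073 (1967).
\end{thebibliography}

\end{document}
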